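# Sharp bounded variation approximation of elliptic solutions from Carleson measure estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen and Rosén proved that solutions of transversally independent elliptic equations in a half-space are ε-approximable in $L^p$, $1<p<\infty$, with a constant worse than $1/\varepsilon$. We obtain the constant $C/\varepsilon$, for all $0<p\le\infty$, with the square function in place of the non-tangential maximal function. The result holds for every real divergence form operator whose bounded solutions satisfy Carleson measure estimates, in open sets with Ahlfors regular boundary. No connectivity or rectifiability is assumed. In corkscrew domains, the order $1/\varepsilon$ is optimal for every operator.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^{n+1}$ is open, $n\ge1$, and
$$E=\partial\Omega,\qquad \sigma=\mathcal H^n|_E,\qquad \delta(Y)=\operatorname{dist}(Y,E),\qquad \Delta(x,r)=E\cap B(x,r).$$
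We assume that $E$ is Ahlfors regular: $\sigma(\Delta(x,r))\approx r^n$ for $x\in E$ and $0<r<\operatorname{diam}E$. We also assume that $\Omega$ is bounded or $E$ is unbounded.

Let $L=-\operatorname{div}A\nabla$, where $A$ is real, bounded, measurable and uniformly elliptic, but not necessarily symmetric. A *solution* is a weak solution of $Lu=0$ in $\Omega$.

For $a>1$ and $x\in E$, put $\Gamma_a(x)=\{Y\in\Omega:|Y-x|<a\delta(Y)\}$ and
$$N_av(x)=\operatorname*{ess\,sup}_{\Gamma_a(x)}|v|,\qquad S_au(x)=\Big(\int_{\Gamma_a(x)}|\nabla u|^2\delta^{1-n}\Big)^{1/2},$$
$$\mathcal A_aF(x)=\int_{\Gamma_a(x)}|F|\,\delta^{-n},\qquad \mathcal CF(x)=\sup_{r>0}r^{-n}\int_{B(x,r)\cap\Omega}|F|.$$
For $0<p<\infty$, different apertures give equivalent $L^p(\sigma)$ quasi-norms [CMS, HMMM], so we often omit $a$. We write $\mathcal M$ for the Hardy–Littlewood maximal operator on $E$, and
$$\|u\|_*^2=\sup_E\mathcal C(\delta|\nabla u|^2).$$
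The operator $L$ satisfies the *Carleson measure estimate* if
$$\|u\|_*\le C_{\rm CM}\|u\|_\infty\quad\text{for all bounded solutions }u.\tag{CME}$$

### Previous results

Given a solution $u$ and $0<\varepsilon<1$, one seeks $f\in BV_{\rm loc}(\Omega)$ with
$$\|N(u-f)\|_p\le\varepsilon\|Nu\|_p,\qquad \|\mathcal C(\nabla f)\|_p\le c_\varepsilon\|Nu\|_p.\tag{1}$$
For $p=\infty$, read $\|Nv\|_\infty$ as $\|v\|_{L^\infty(\Omega)}$.

* The case $p=\infty$ for harmonic functions is due to Varopoulos [V], Garnett [G1] and Dahlberg [D]. The order $1/\varepsilon$ for bounded harmonic functions in Lipschitz domains goes back to [D].
* Hytönen and Rosén [HR, Theorem 1.3] proved (1) for $1<p<\infty$, $\Omega=\mathbb R^{n+1}_+$, and $A$ independent of the transversal variable. They note that their $c_\varepsilon$ is "certainly worse than $1/\varepsilon$", the order they obtain for dyadic martingales.
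* Hofmann and Tapiola [HT] proved (1) for $1<p<\infty$, with $c_\varepsilon\lesssim\varepsilon^{-2}$, for harmonic functions off a uniformly rectifiable set.
* The case $p=\infty$ in that setting is due to Hofmann, Martell and Mayboroda [HMM1]. It extends to other equations if one assumes (CME), uniform rectifiability, and $N\lesssim S$ estimates in chord-arc subdomains [HMM2].
* Bortz, Poggi, Tapiola and Tolsa [BPTT] treated arbitrary $L$ in uniform domains, that is, under the corkscrew and Harnack chain conditions. There (CME) is equivalent to (1) for $p=\infty$ and all $\varepsilon$, with an unspecified $c_\varepsilon$.

Without connectivity, Cao, Hidalgo-Palencia and Martell [CHM] relate Carleson measure estimates to corona decompositions of elliptic measure. In other directions, [G2] treats harmonic functions without Ahlfors regularity, and [MZ] extends the trace theorem of [HR] to rough domains.

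### New results

**Theorem 1.** *Assume* (CME) *and fix $a>1$. There is $a'\ge a$ such that the following holds for every solution $u$ and every $0<\varepsilon<1$.*

*(a) If $\|u\|_*<\infty$, there is $f\in C(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ with*
$$\|u-f\|_\infty\le\varepsilon\|u\|_*,\qquad \sup_E\mathcal C(\nabla f)\le C\varepsilon^{-1}\|u\|_*.$$

*(b) If $S_{a'}u\in L^{p_0}(\sigma)$ for some $0<p_0<\infty$, there is $f\in C(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ such that, pointwise on $E$,*
$$N_a(u-f)\le\varepsilon S_{a'}u,\qquad \mathcal C(\nabla f)\le C\varepsilon^{-1}\mathcal M(S_{a'}u).$$
*The same $f$ satisfies*
$$\|\mathcal A_a(\nabla f)\|_p\le C_p\,\varepsilon^{-1}\|S_{a'}u\|_p\qquad\text{for all }0<p<\infty.$$

*The constants depend only on $n$, $a$, ellipticity, the Ahlfors regularity constant, $C_{\rm CM}$, and on $p$ where indicated.*

As in [HR], the functional $\mathcal A$ is the substitute for $\mathcal C$ when $p\le1$.

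**Corollary 2.** *Under* (CME), *estimate* (1) *holds for $p=\infty$ with $c_\varepsilon=C/\varepsilon$. Moreover, in each of the following cases,* (1) *holds with $c_\varepsilon=C_p/\varepsilon$ for $1<p<\infty$, and with $\mathcal A$ in place of $\mathcal C$ for $0<p<\infty$:*

1. *$\Omega=\mathbb R^{n+1}_+$ and $A$ is independent of the transversal variable;*
2. *$L$ is the Laplacian and $\Omega$ is the complement of an unbounded uniformly rectifiable set.*

*Proof.* The first assertion follows from Theorem 1(a). In cases 1 and 2, both (CME) and the estimate $\|Su\|_p\lesssim\|Nu\|_p$, $0<p<\infty$, are known. For case 1 see [HKMP, Theorem 1.7 and Corollary 1.10], or [KKPT] when $n=1$. For case 2 see [HMM1, HMM2]. Apply Theorem 1(b) with $\varepsilon/C_p$ in place of $\varepsilon$. ∎

The *corkscrew condition* says that every $B(x,r)$, with $x\in E$ and $r<\operatorname{diam}E$, contains a point $X\in\Omega$ with $\delta(X)\gtrsim r$. Let $\omega^Y$ denote elliptic measure.

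**Theorem 3.** *Let $\Omega$ satisfy the corkscrew condition and let $L$ be arbitrary. There are $a>1$ and $c>0$ with the following property. For every dyadic cube $Q_0\subset E$ and $0<\varepsilon<c$, there is a solution $u$ with $|u(Y)|\le\omega^Y(Q_0)$ such that, for all $f\in BV_{\rm loc}(\Omega)$,*
$$\int_{Q_0}N_a(u-f)\,d\sigma\le\varepsilon\sigma(Q_0)\quad\Longrightarrow\quad \inf_{Q_0}\mathcal C(\nabla f)\ge c/\varepsilon.$$

Thus $c_\varepsilon\gtrsim1/\varepsilon$ in (1) for $p=\infty$, whatever the operator. The same follows for $1<p<\infty$ whenever $N(\omega^{(\cdot)}(Q_0))\in L^p$. This includes all such $p$ for bounded $\Omega$ and for the Laplacian in a half-space. By Lemma 4 below, it always includes all large $p$.

The new points are the following.

* Approximability follows from (CME) for general $L$ without Harnack chains or rectifiability. To my knowledge this is new even for $p=\infty$ with an unspecified constant.
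* The constant has the optimal order $1/\varepsilon$. This improves [HR], [HT] and [BPTT].
* The range includes $p\le1$, and the error is controlled pointwise by the square function.

We do not treat unbounded $\Omega$ with compact boundary. We also do not claim that (CME) alone implies $\|Su\|_p\lesssim\|Nu\|_p$.

**Method.** Earlier proofs follow one value of $u$ down a connected sawtooth region. We instead keep, at each boundary cube, a list of boundedly many well-separated values of $u$. A value is deleted when $u$ no longer comes close to it near the cube, in any component. A maximum principle argument shows that deletions cost square function energy, apart from a Carleson family of cases. The approximant is obtained by flattening $u$ near the listed values.

The use of disjoint sets of large elliptic measure in Lemma 8 follows Garnett, Mourgoglou and Tolsa [GMT]; see also [CHM]. Variable thresholds come from [HR], and the decomposition in Section 5 is modelled on the tent space theory of [CMS].

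## 2. Preliminaries

Implicit constants never depend on $u$, on $\varepsilon$, or on the threshold $t$ used below. Extend $A$ by the identity outside $\Omega$.

### Elliptic estimates

We use the interior De Giorgi–Nash–Moser estimates, including the weak Harnack inequality, and the following standard facts [HKM]. They apply because Ahlfors regularity implies the capacity density condition.

**(E1)** Let $x\in E$ and $r>0$. If $v\ge0$ is a bounded continuous subsolution in $\Omega\cap B(x,r)$ that tends to $0$ on $\Delta(x,r)$, then $v(Y)\le C(|Y-x|/r)^\alpha\sup v$, for a fixed $\alpha>0$.

**(E2)** The Dirichlet problem with data $g\in C_c(E)$ has a bounded solution that is continuous on $\overline\Omega$. It equals $\int g\,d\omega^Y$ for probability measures $\omega^Y$. This integral is a solution for every bounded Borel $g$. The Dirichlet problem is likewise solvable in $\Omega\setminus\overline B$ for a closed ball $\overline B\subset\Omega$.

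**(E3)** Being a supersolution is a local property. Minima of two supersolutions, and smooth concave functions of solutions, are supersolutions. A nonnegative continuous subsolution remains a subsolution when extended by zero across a relatively open part of the boundary on which it vanishes.

Letting $r\to\infty$ in (E1) gives the maximum principle for bounded continuous subsolutions in unbounded open subsets of $\Omega$ as well. Also, (E1) gives
$$\omega^Y(E\setminus\Delta(x,r))\le C(|Y-x|/r)^\alpha.\tag{2}$$
Hence we can fix $\kappa\ge2$ such that
$$\omega^Y(\Delta_Y)\ge\tfrac12,\qquad\text{where }\Delta_Y=E\cap B(Y,\kappa\delta(Y)).\tag{3}$$

**Lemma 4.** *There is $\beta>0$ such that $\omega^Y(\Delta(x,r))\lesssim(r/|Y-x|)^\beta$.*

*Proof.* Let $v$ be the solution with continuous data between $1_{\Delta(x,r)}$ and $1_{\Delta(x,2r)}$. Extended by zero, it is a subsolution in $\{|Y-x|>2r\}$. For $s\ge3r$, let $m(s)=\max_{|Y-x|=s}v$. The maximum principle gives $v\le m(s)$ outside $B(x,s)$.

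Fix a large $K$. If $Ks>\operatorname{diam}E$, then $m(Ks)=0$. Otherwise Ahlfors regularity provides $z\in E$ with $2s\le|z-x|\le Ks$. By (E1), $v\le m(s)/2$ on $B(z,cs)$. Apply the weak Harnack inequality to $m(s)-v$ along chains of balls in $\{|Y-x|>s\}$. This gives $m(Ks)\le(1-c')m(s)$. Iteration proves the lemma. ∎

Put $B_W=B(W,\delta(W)/20)$. Fix a Whitney family $\mathcal W\subset\Omega$ such that the balls $\frac12B_W$, $W\in\mathcal W$, cover $\Omega$ and the balls $4B_W$ have bounded overlap. Fix a partition of unity $0\le\theta_W\in C_c^\infty(B_W)$ with $|\nabla\theta_W|\lesssim1/\delta(W)$.

For a solution $u$, interior estimates give
$$o(W)^2\lesssim\int_{4B_W}|\nabla u|^2\delta^{1-n},\qquad\text{where }o(W)=\operatorname*{osc}_{2B_W}u.\tag{4}$$
The next lemma replaces Green function estimates.

**Lemma 5.** *For each $W\in\mathcal W$ there is a continuous supersolution $v_W$ in $\Omega$ such that $v_W+(u-u(W))^2$ is constant on $B_W$ and*
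$$0\le v_W(Y)\lesssim o(W)^2\,\omega^Y(\Delta_W)\qquad(Y\in\Omega).$$

*Proof.* We may assume $o(W)>0$. Write $B=B_W$. Let $\psi$ be the bounded solution in $\Omega\setminus\overline B$ with values $1$ on $\partial B$ and $0$ on $E$. Extended by $1$, it is a supersolution in $\Omega$. By (3), Harnack's inequality and the maximum principle, $\psi(Y)\lesssim\omega^Y(\Delta_W)$.

Consider the segment from $W$ to a nearest point of $E$. By (E1), $\psi\le\frac12$ at a point of this segment at distance $c\delta(W)$ from $E$. Harnack's inequality for $1-\psi$ in $B(W,\delta(W))\setminus\overline B$ then gives $\psi\le1-2c_0$ on $\partial(2B)$, for a fixed $c_0\in(0,\frac12)$.

The function $\chi=1-c_0(u-u(W))^2/o(W)^2$ is a supersolution, and $1-c_0\le\chi\le1$ on $2B$. Define $\tilde\psi=\min(\psi,\chi)$ on $2B$ and $\tilde\psi=\psi$ elsewhere. Then $\tilde\psi=\psi$ near $\partial(2B)$, so $\tilde\psi$ is a supersolution. Also $\tilde\psi=\chi$ on $B$. Take $v_W=o(W)^2\tilde\psi/c_0$. ∎

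### Cubes and trees

Let $\mathcal D$ be a system of David–Christ cubes on $E$ [Ch, DS]. It consists of nested Borel partitions of $E$, one for each length $\ell(Q)=2^{-k}\le\operatorname{diam}E$. The cubes satisfy $\Delta(x_Q,c\ell(Q))\subset Q$ and $\operatorname{diam}Q\le\ell(Q)$. For some $\nu>0$,
$$\sigma\{x\in Q:\operatorname{dist}(x,E\setminus Q)\le s\ell(Q)\}\lesssim s^\nu\sigma(Q)\qquad(s>0).\tag{5}$$
Cubes of different generations are regarded as distinct, and inclusion between cubes refers to the dyadic ordering. For each fixed $K$, the regions
$$U_Q(K)=\{Y\in\Omega:|Y-x_Q|\le K\ell(Q),\ \delta(Y)\ge\ell(Q)/K\}$$
have bounded overlap.

For $X\in\Omega$, choose a nearest point $\hat x\in E$ and put $X'=\hat x+\rho(X-\hat x)$.

**Lemma 6.** *There are $\rho\in(0,\frac14)$ and $c_1>0$ such that each $X\in\Omega$ has a cube $Q(X)\subset\Delta(\hat x,(\kappa+2)\rho\delta(X))$ with*
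$$\tfrac12\rho\delta(X)<\ell(Q(X))\le\rho\delta(X),\qquad \omega^{X'}(Q(X))\ge3c_1,\qquad \omega^X(Q(X))\le c_1.$$

*Proof.* We have $\delta(X')=\rho\delta(X)$. The number of cubes of the stated length that meet $\Delta_{X'}$ is bounded independently of $\rho$. By (3), one of them has $\omega^{X'}$-measure at least $3c_1$, with $c_1$ independent of $\rho$. By Lemma 4, its $\omega^X$-measure is at most $C\rho^\beta$. Choose $\rho$ small. ∎

Fix these choices. By Harnack's inequality, $\omega^{X'}\le C_H\omega^X$. Put $\gamma=c_1/C_H$.

Let $V_X$ be the open $\rho\delta(X)/2$-neighbourhood of the segment $[X,X']$. It is convex, and $\delta\approx\delta(X)$ on it. For any solution $h$ and any $f\in BV_{\rm loc}(\Omega)$, local boundedness and Poincaré's inequality give
$$|h(X')-h(X)|\lesssim\inf_{c\in\mathbb R}\frac1{|V_X|}\int_{V_X}|h-c|\lesssim\|h-f\|_{L^\infty(V_X)}+\delta(X)^{-n}\int_{V_X}|\nabla f|.\tag{6}$$

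A *tree with top $Q$* is a family $T$ of subcubes of $Q$ such that $Q\in T$, and $R\in T$ whenever $P\subset R\subset Q$ for some $P\in T$. Its *exits* are the maximal subcubes of $Q$ that are not in $T$. Trees are called *disjoint* if they have no cube in common.

Call $P$ and $P'$ *neighbours* if $\frac12\le\ell(P)/\ell(P')\le2$ and $\operatorname{dist}(P,P')\le K_0(\ell(P)+\ell(P'))$. Fix $K_0$ so that $Q(W)$ and $Q(W')$ are neighbours whenever $B_W\cap B_{W'}\ne\emptyset$. The following estimate is standard.

**Lemma 7.** *If $T$ is a tree with top $Q$, then*
$$\sum\{\sigma(P):P\in T\text{ has a neighbour outside }T\}\lesssim\sigma(Q).$$

*Proof.* Let $\mathcal B(R)$ consist of the subcubes of $R$ having a neighbour that is not a subcube of $R$. Every $P\in\mathcal B(R)$ other than $R$ lies within $C\ell(P)$ of $E\setminus R$. Summing (5) over generations gives $\sum_{P\in\mathcal B(R)}\sigma(P)\lesssim\sigma(R)$.

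If $P\in T$ has a neighbour $P'\notin T$, then either $P\in\mathcal B(Q)$, or $P'\in\mathcal B(R)$ for an exit $R$. The exits are disjoint, and each cube has boundedly many neighbours, all of comparable measure. The lemma follows. ∎

## 3. A packing estimate

Assume (CME) in Sections 3–5. It is used only through the next lemma.

**Lemma 8.** *There is $C_1\ge1$ with the following property. Let $Q_j=Q(X_j)$ be distinct subcubes of $Q_0$. Suppose that $F_j\subset Q_j$ are pairwise disjoint Borel sets with $\omega^{X_j}(Q_j\setminus F_j)\le\gamma$. Then $\sum_j\sigma(Q_j)\le C_1\sigma(Q_0)$.*

*Proof.* We may assume that the family is finite. Put $h_j(Y)=\omega^Y(F_j)$. Then $h_j(X_j')\ge2c_1$ and $h_j(X_j)\le c_1$. By (6) with $f=h=h_j$ and Cauchy–Schwarz,
$$\sigma(Q_j)\lesssim\int_{V_{X_j}}|\nabla h_j|^2\delta.$$
All the sets $V_{X_j}$ lie in $B=B(x_{Q_0},C\ell(Q_0))$. For independent random signs $r_j$, the solution $\sum r_jh_j$ is bounded by $1$. Therefore (CME) gives
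$$\sum_j\sigma(Q_j)\lesssim\mathbb E\int_{B\cap\Omega}\Big|\nabla\sum_jr_jh_j\Big|^2\delta\lesssim\sigma(Q_0).\qquad∎$$

Put $\eta=1/(2C_1)$.

**Lemma 9.** *Let $T_j$ be disjoint trees with tops $Q_j=Q(X_j)\subset Q_0$. Suppose that $Z_j$ is a union of exits of $T_j$, with*
$$\omega^{X_j}(Z_j)\le\gamma,\qquad \sigma(Q_j\setminus Z_j)\le\eta\sigma(Q_j).$$
*Then $\sum_j\sigma(Q_j)\le2C_1\sigma(Q_0)$.*

*Proof.* Again assume that the family is finite. Put $F_j=Q_j\setminus Z_j$. If $Q_i\subsetneq Q_j$, then $Q_i$ lies in an exit of $T_j$. That exit is either contained in $F_j$ or disjoint from it. In the first case write $i\prec j$. This is a strict partial order, and incomparable indices have disjoint sets $F_i,F_j$.

Define the rank of $i$ as the largest $m$ for which there is a chain $i\prec j_1\prec\dots\prec j_m$. Let $s_m$ be the sum of $\sigma(Q_i)$ over indices of rank $m$. Indices of equal rank are incomparable. Lemma 8 therefore gives $s_0\le C_1\sigma(Q_0)$.

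Each cube of rank $m+1$ lies in an exit $R\subset F_j$ of some $T_j$ of rank $m$. Applying Lemma 8 in each such $R$ gives
$$s_{m+1}\le C_1\sum_{\operatorname{rank}j=m}\sigma(F_j)\le\tfrac12s_m.$$
Sum over $m$. ∎

For $X\in\Omega$, call $z\in E$ *good for $X$* if
$$\omega^X(\Delta(z,r))\le\Lambda r^n/\sigma(Q(X))\qquad\text{for all }r>0.\tag{7}$$
By the weak $(1,1)$ maximal inequality, we can fix $\Lambda$ so that the points that are not good have measure at most $\eta\sigma(Q(X))/4$.

Fix a solution $u$. For constants $K_1,K_2$ to be chosen, write
$$U_Q=U_Q(K_1),\qquad U_Q^*=U_Q(K_2),\qquad e(Q)=\int_{U_Q^*}|\nabla u|^2\delta^{1-n}.$$
The next lemma says that a value of $u$ cannot disappear without spending energy.

**Lemma 10.** *The following holds if $K_1,K_2$ are large enough. Let $t>0$, let $T$ be a tree with top $Q=Q(X)$, and let $Z$ be the union of a finite family $\mathcal Z$ of its exits. Suppose that*

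1. *each $R\in\mathcal Z$ contains a point $z_R$ that is good for $X$;*
2. *$|u-u(X)|\ge t$ on $U_R$ for each $R\in\mathcal Z$;*
3. *$\omega^X(Z)>\gamma$.*

*Then $t^2\sigma(Q)\lesssim\sum_{P\in T}e(P)\sigma(P)$.*

*Proof.* **Step 1: spheres with thin shells.** Let $0<\tau<1$. By averaging over radii, choose $r_R\in[2\ell(R),3\ell(R)]$ so that the shell
$$H_R=\{y\in E:\big||y-z_R|-r_R\big|<\tau\ell(R)\}$$
satisfies
$$\omega^X(H_R)\le2\tau\,\omega^X(\Delta(z_R,4\ell(R)))\le C\tau\Lambda\,\sigma(R)/\sigma(Q).$$
Put $H=\bigcup_RH_R$. Fix $\tau$ with $C\tau\Lambda\le\gamma/8$, so that $\omega^X(H)\le\gamma/8$. We require $K_1\ge\max(4,\kappa/\tau)$.

**Step 2: a comparison region.** Let $h(Y)=\omega^Y(Z)$ and
$$D=\{Y\in\Omega:h(Y)>\gamma/4\}\setminus\bigcup_{R\in\mathcal Z}\overline B(z_R,r_R).$$
This open set contains $X$, because $h(X)>\gamma$ and $\delta(X)>4\ell(Q)$.

Let $Y\in D$. Applying (2) at a boundary point nearest to $Y$ gives $\operatorname{dist}(Y,Z)\lesssim\delta(Y)$. Lemma 4 gives $|Y-x_Q|\lesssim\ell(Q)$. Choose $R\in\mathcal Z$ nearest to $Y$. Since $|Y-z_R|>2\ell(R)$, we have $\operatorname{dist}(Y,R)\ge\ell(R)$. Hence
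$$\ell(R)+|Y-z_R|\lesssim\delta(Y)\lesssim\ell(Q).\tag{8}$$
In particular, $\overline D$ is a compact subset of $\Omega$.

Let $\mathcal W_D$ be the finite set of $W\in\mathcal W$ for which $B_W$ meets $D$. Each such $W$ also satisfies (8) for some $R\in\mathcal Z$. Thus $\Delta_W\subset\Delta(z_R,C\delta(W))$, and (7) gives
$$\omega^X(\Delta_W)\lesssim\delta(W)^n/\sigma(Q).\tag{9}$$
All cubes $P$ with $R\subsetneq P\subset Q$ belong to $T$. By (8), one of them has $\ell(P)\approx\delta(W)$. For this cube, $4B_W\subset U_P^*$ if $K_2$ is large. By (4) and bounded overlap,
$$\sum_{W\in\mathcal W_D}o(W)^2\delta(W)^n\lesssim\sum_{P\in T}e(P)\sigma(P).\tag{10}$$

**Step 3: the maximum principle.** We claim that
$$h(Y)\le\gamma/4+2\omega^Y(H)+t^{-2}(u(Y)-u(X))^2\qquad(Y\in\partial D).\tag{11}$$
This is clear if $h(Y)\le\gamma/4$. Otherwise $|Y-z_R|=r_R$ for some $R\in\mathcal Z$. If $\kappa\delta(Y)\le\tau\ell(R)$, then $\Delta_Y\subset H_R$, so $2\omega^Y(H)\ge1$ by (3). If not, then $Y\in U_R$, and the last term in (11) is at least $1$. This proves the claim.

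With $v_W$ from Lemma 5, put
$$w=(u-u(X))^2+\sum_{W\in\mathcal W_D}v_W.$$
On $B_W$, the function $(u-u(X))^2+v_W$ is an affine function of $u$, hence a solution. The other terms are supersolutions. These balls cover $D$, so $w$ is a supersolution in $D$.

By (11) and the maximum principle,
$$\gamma<h(X)\le\gamma/4+2\omega^X(H)+t^{-2}w(X)\le\gamma/2+Ct^{-2}\sum_{W\in\mathcal W_D}o(W)^2\omega^X(\Delta_W).$$
Now apply (9) and (10). ∎

Fix $K_1$ so that, in addition, $X\in U_{Q(X)}$ for all $X\in\Omega$. Then fix $K_2$ so that, in addition, $4B_W\subset U_Q^*$ whenever $B_W$ meets $U_Q$.

Given a tree $\mathcal T$, a threshold $t>0$ and $Q_0\in\mathcal T$, write
$$\Sigma(Q_0)=\sigma(Q_0)+t^{-2}\sum_{P\in\mathcal T,\ P\subset Q_0}e(P)\sigma(P).$$

**Proposition 11.** *Let $T_j\subset\mathcal T$ be disjoint trees with tops $Q_j=Q(X_j)\subset Q_0$. Suppose that $|u-u(X_j)|\ge t$ on $U_R$ for every exit $R$ of $T_j$ that belongs to $\mathcal T$. Then $\sum_j\sigma(Q_j)\lesssim\Sigma(Q_0)$.*

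*Proof.* Let $G_j$ be $Q_j$ minus those exits of $T_j$ that belong to $\mathcal T$. If $Q_i\subsetneq Q_j$, then $Q_i$ lies in an exit of $T_j$, and this exit belongs to $\mathcal T$ because $\mathcal T$ is a tree. Hence the sets $G_j$ are disjoint. The indices with $\sigma(G_j)\ge\eta\sigma(Q_j)/4$ therefore contribute at most $4\sigma(Q_0)/\eta$.

Consider any other index $j$. The exits containing no point good for $X_j$ have total measure at most $\eta\sigma(Q_j)/4$. So we can choose finitely many exits in $\mathcal T$, each containing a good point, whose union $Z_j$ satisfies $\sigma(Q_j\setminus Z_j)\le\eta\sigma(Q_j)$.

Lemma 9 controls the indices with $\omega^{X_j}(Z_j)\le\gamma$. For the rest, Lemma 10 gives $\sigma(Q_j)\lesssim t^{-2}\sum_{P\in T_j}e(P)\sigma(P)$. Sum these bounds, using the disjointness of the trees. ∎

## 4. Construction of the approximant

### Lists of values

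Fix a tree $\mathcal T$ and $t>0$. Let $M$ be a uniform bound for the number of Whitney balls $B_W$ that meet a region $U_Q$. Call $Q$ *rough* if $o(W)>t$ for one of these balls. By (4), a rough cube satisfies $e(Q)\gtrsim t^2$.

We define lists $\mathcal X(Q)\subset\mathcal W$ for $Q\in\mathcal T$, from the top downwards. Start with the list of the parent of $Q$, or with the empty list if $Q$ is the top. Then do the following.

1. **Delete** every entry $X$ for which $|u-u(X)|\ge t$ throughout $U_Q$.
2. If $Q$ is not rough, go through the points $W\in\mathcal W$ with $Q(W)=Q$, in any order. **Insert** $W$ if $|u(W)-u(X)|\ge3t$ for every current entry $X$.

*A list never has more than $M$ entries.* Indeed, the values of $u$ at distinct entries differ by at least $3t$. Suppose that $Q$ is not rough. After step 1 and throughout step 2, each entry $X$ has a point $Y\in U_Q$ with $|u(Y)-u(X)|<t$; for a new entry, take $Y=X$. The points associated with two different entries cannot lie in the same ball $B_W$, since $o(W)\le t$. This gives the bound. At a rough cube the list can only shrink.

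Call $Q\in\mathcal T$ a *stopping cube* if it is the top, if it is rough, or if an insertion or deletion occurs at $Q$.

**Lemma 12.** *For $Q_0\in\mathcal T$, the stopping cubes $Q\subset Q_0$ satisfy $\sum\sigma(Q)\lesssim\Sigma(Q_0)$.*

*Proof.* The estimate is immediate for the top and for the rough cubes.

If $X$ is ever inserted, then $T_X=\{P\in\mathcal T:X\in\mathcal X(P)\}$ is a tree with top $Q(X)$. Its exits in $\mathcal T$ are exactly the cubes at which $X$ is deleted.

On insertion, give $X$ a colour in $\{1,\dots,M\}$ that no other current entry has. Two points on a common list have different colours, because the earlier one was present when the later one was inserted. Thus trees of the same colour are disjoint. Proposition 11, applied to each colour, gives
$$\sum_{X\text{ inserted},\ Q(X)\subset Q_0}\sigma(Q(X))\lesssim\Sigma(Q_0).$$
This controls insertions.

The cubes at which a given $X$ is deleted are disjoint subcubes of $Q(X)$. So the same sum controls deletions of points with $Q(X)\subset Q_0$. Any other point deleted inside $Q_0$ belongs to the list of the parent of $Q_0$. These points contribute at most $M\sigma(Q_0)$. ∎

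For $Q\in\mathcal T$, define
$$J_Q=\bigcup_{X\in\mathcal X(Q)}[u(X)-4t,\,u(X)+4t],\qquad \phi_Q(\xi)=\int_0^\xi1_{\mathbb R\setminus J_Q}(s)\,ds.$$
Then $\phi_Q$ is $1$-Lipschitz, and
$$|\phi_Q(\xi)-\xi|\le8Mt.\tag{12}$$
If $Q=Q(W)$ is not rough, step 2 ensures that $|u(W)-u(X)|<3t$ for some $X\in\mathcal X(Q)$. Hence $u(B_W)$ lies in one of the intervals forming $J_Q$. Thus
$$\phi_{Q(W)}(u)\text{ is constant on }B_W\text{ whenever }Q(W)\text{ is not rough}.\tag{13}$$

### Patching

**Proposition 13.** *Suppose that $\mathcal D$ is partitioned into trees $\mathcal T$, each with a threshold $t_{\mathcal T}>0$, and a possibly empty family $\mathcal N$ on which $e=0$. Put $t(Q)=t_{\mathcal T}$ on $\mathcal T$ and $t(Q)=0$ on $\mathcal N$. Then there is $f\in C(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ with*
$$|u-f|\le8M\sum_Wt(Q(W))\,\theta_W,\qquad |\nabla f|\le\sum_Qg_Q,\tag{14}$$
*where $g_Q\ge0$ vanishes outside $U_Q^*$. The numbers $b(Q)=\sigma(Q)^{-1}\int g_Q$ vanish on $\mathcal N$. For $Q_0\in\mathcal T$ they satisfy*
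$$\sum_{Q\in\mathcal T,\ Q\subset Q_0}b(Q)\sigma(Q)\lesssim t_{\mathcal T}\,\sigma(Q_0)+\frac1{t_{\mathcal T}}\sum_{Q\in\mathcal T,\ Q\subset Q_0}e(Q)\sigma(Q).\tag{15}$$

*Proof.* Run the list construction in each tree, and put $\phi_Q(\xi)=\xi$ for $Q\in\mathcal N$. Define
$$f=\sum_{W\in\mathcal W}\theta_W\,\phi_{Q(W)}(u).$$
The first bound in (14) follows from (12). Since $\sum\nabla\theta_W=0$, we also have
$$|\nabla f|\le\sum_W\Big(\theta_W|\nabla u|+8M\,t(Q(W))\,|\nabla\theta_W|\Big)\quad\text{a.e.}\tag{16}$$

Divide each $\mathcal T$ into *cells*, by grouping its cubes according to the smallest stopping cube that contains them. Each cell is a tree, and $\phi_Q$ is the same for all cubes in a cell. Call a cube *active* if it belongs to $\mathcal N$, is a stopping cube, or has a neighbour outside its cell.

If $Q(W)$ is not active, then $f=\phi_{Q(W)}(u)$ on $B_W$, and this is constant by (13). So (16) remains true when the sum is restricted to those $W$ for which $Q(W)$ is active. For active $Q$, let $g_Q$ be the sum of the terms in (16) with $Q(W)=Q$. For other $Q$, let $g_Q=0$. By Cauchy–Schwarz,
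$$b(Q)\lesssim e(Q)^{1/2}+t(Q).$$
Thus $b=0$ on $\mathcal N$, and $b(Q)\lesssim t_{\mathcal T}+e(Q)/t_{\mathcal T}$ on $\mathcal T$.

Intersect the cells of $\mathcal T$ with the family of subcubes of $Q_0$. The resulting trees have tops that are stopping cubes or $Q_0$ itself. By Lemmas 7 and 12, the active cubes of $\mathcal T$ inside $Q_0$ satisfy $\sum\sigma(Q)\lesssim\Sigma(Q_0)$. This proves (15). ∎

## 5. Proof of Theorem 1

If $U_Q^*$ meets $B(x,r)$, then $\ell(Q)\lesssim r$ and $Q\subset\Delta(x,Cr)$. Passing to the maximal such cubes shows that, for $\Psi\ge0$,
$$\sum_{Q\subset Q_0}b(Q)\sigma(Q)\le\int_{Q_0}\Psi\,d\sigma\ \text{ for all }Q_0\quad\Longrightarrow\quad\mathcal C(\nabla f)\lesssim\mathcal M\Psi.\tag{17}$$

### Part (a)

If $\|u\|_*=0$, take $f=u$. Otherwise put $t=\varepsilon\|u\|_*/(8M)$.

Choose a family of top cubes as follows. If $E$ is bounded, take the cubes of the largest length. If not, fix $x_0\in E$ and take all $Q$ with $\ell(Q)\ge\max(1,\operatorname{dist}(x_0,Q))$. Every cube lies in a top cube. There are boundedly many top cubes in each generation, so those inside any $Q_0$ satisfy $\sum\sigma(Q)\lesssim\sigma(Q_0)$.

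Assign each cube to the smallest top cube that contains it. This partitions $\mathcal D$ into trees. Apply Proposition 13 with the threshold $t$ on every tree. Then $|u-f|\le\varepsilon\|u\|_*$.

Bounded overlap gives $\sum_{Q\subset Q_0}e(Q)\sigma(Q)\lesssim\|u\|_*^2\sigma(Q_0)$. Summing (15) over the trees, we obtain
$$\sum_{Q\subset Q_0}b(Q)\sigma(Q)\lesssim\big(t+t^{-1}\|u\|_*^2\big)\sigma(Q_0)\lesssim\varepsilon^{-1}\|u\|_*\sigma(Q_0).$$
Now (17) completes the proof.

### Part (b)

Put $\widehat Q=\Delta(x_Q,(a+1)K_2\ell(Q))$. If $U_Q^*$ meets $\Gamma_a(x)$, then $x\in\widehat Q$. Choose $a'\ge a$ so that $U_P^*\subset\Gamma_{a'}(x)$ whenever $P\supset Q$ and $x\in\widehat Q$. Write $S=S_{a'}$. Bounded overlap gives
$$s(Q):=\Big(\sum_{P\supset Q}e(P)\Big)^{1/2}\lesssim\inf_{\widehat Q}Su<\infty.\tag{18}$$

Let $\mathcal N=\{Q:s(Q)=0\}$. For $j\in\mathbb Z$, put
$$\mathcal G_j=\{Q:2^j<s(Q)\le2^{j+1}\},\qquad O_j=\bigcup_{s(Q)>2^j}Q.$$
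By (18), $O_j\subset\{CSu>2^j\}$, which has finite measure. Hence every cube with $s(Q)>2^j$ lies in a maximal such cube. Since $s$ does not decrease on passing to subcubes, $\mathcal G_j$ is a union of trees with disjoint tops. Give these trees the threshold $c\varepsilon2^j$, and apply Proposition 13.

**The error.** If $B_W$ meets $\Gamma_a(x)$, then (18) gives $t(Q(W))\lesssim c\varepsilon Su(x)$. For a small fixed $c$, (14) therefore yields $N_a(u-f)\le\varepsilon Su$.

**The Carleson functional.** The definition of $s$ gives $\sum_{Q\in\mathcal G_j}e(Q)1_Q\le4^{j+1}$. Apply (15) to the maximal cubes of $\mathcal G_j$ inside an arbitrary $Q_0$. This gives
$$\sum_{Q\in\mathcal G_j,\ Q\subset Q_0}b(Q)\sigma(Q)\lesssim\varepsilon^{-1}2^j\sigma(Q_0\cap O_j).\tag{19}$$
Since $\sum_j2^j1_{O_j}\lesssim Su$, summing over $j$ and using (17) gives $\mathcal C(\nabla f)\lesssim\varepsilon^{-1}\mathcal M(Su)$.

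**The area functional.** By (14),
$$\varepsilon\mathcal A_a(\nabla f)\lesssim\Phi:=\sum_j\Phi_j,\qquad \Phi_j=\varepsilon\sum_{Q\in\mathcal G_j}b(Q)1_{\widehat Q}.$$
Fix $0<p<\infty$ and $q>\max(1,p)$. For $g\ge0$, estimate (19) and the layer-cake formula give
$$\int\Phi_jg\,d\sigma\lesssim\varepsilon\sum_{Q\in\mathcal G_j}b(Q)\sigma(Q)\inf_Q\mathcal Mg\lesssim2^j\int_{O_j}\mathcal Mg\,d\sigma.$$
By duality, $\|\Phi_j\|_q\lesssim2^j\sigma(O_j)^{1/q}$.

All $\Phi_j$ with $j\ge k$ vanish outside $\bigcup_{s(Q)>2^k}\widehat Q$. By the weak $(1,1)$ inequality, this set has measure $\lesssim\sigma(O_k)$. Put $\lambda_j=(2^{jp}\sigma(O_j))^{1/q}$. Chebyshev's and Minkowski's inequalities give
$$2^{kp}\sigma\{\Phi>2^k\}\lesssim\lambda_k^q+\Big(\sum_{j<k}2^{-(k-j)(1-p/q)}\lambda_j\Big)^q.$$
Sum over $k$ and use Young's convolution inequality:
$$\|\Phi\|_p^p\lesssim\sum_j2^{jp}\sigma(O_j)\lesssim\|Su\|_p^p.$$
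This completes the proof of Theorem 1. ∎

**Remark.** In Theorem 1, (CME) can be replaced by the assumption that (1) holds for $p=\infty$ and one sufficiently small $\varepsilon_0$. The required smallness depends only on $n$, ellipticity and Ahlfors regularity.

To see this, it suffices to reprove Lemma 8. The random solution $h=\sum r_jh_j$ in that proof satisfies $\mathbb E|h(X_j')-h(X_j)|\ge c_1$. Apply (6) to $h$ and its approximant. The sets $V_{X_j}$ have bounded overlap, since the cubes $Q_j$ are distinct. Summing and taking expectations gives
$$c_1\sum_j\sigma(Q_j)\le C\varepsilon_0\sum_j\sigma(Q_j)+Cc_{\varepsilon_0}\sigma(Q_0).$$
The first term on the right can be absorbed. Thus Theorem 1 holds for every pair $(\Omega,L)$ in our setting whose bounded solutions are ε-approximable at all.

## 6. Proof of Theorem 3

Let $m\ge1$, and let $\mathcal P$ consist of the first $m$ generations of subcubes of $Q_0$. For $P\in\mathcal P$, choose a corkscrew point $X_P$ in $B(x_P,c'\ell(P))$. If $c'$ is small, the set $I_P=Q(X_P)$ is contained in $P$.

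The sets $V_{X_P}$ lie in $U_P(K)$ for a fixed $K$. Hence they have bounded overlap. For a large fixed $a$, we also have $V_{X_P}\subset\Gamma_a(x)$ for all $x\in P$.

Take independent random signs $r_P$. Put $\lambda=m^{-1/2}$ and
$$g=\sin\Big(\lambda\sum_{P\in\mathcal P}r_P1_{I_P}\Big),\qquad u(Y)=\int g\,d\omega^Y.$$
Then $|u(Y)|\le\omega^Y(Q_0)$. Let $k(y)\le m$ be the number of sets $I_P$ that contain $y$. Independence gives
$$\mathbb E[r_Pg(y)]=1_{I_P}(y)\,\sin\lambda\,(\cos\lambda)^{k(y)-1}.$$
On $I_P$, the last factor lies in $[\frac12,1]$, because $(\cos\lambda)^m\ge(1-\frac1{2m})^m\ge\frac12$.

Put $d_P=|u(X_P')-u(X_P)|$. By Lemma 6,
$$\mathbb E\,d_P\ge\mathbb E\big[r_P(u(X_P')-u(X_P))\big]\ge\big(\tfrac32c_1-c_1\big)\sin\lambda\gtrsim m^{-1/2}.$$
We can therefore fix the signs so that $\sum_Pd_P\sigma(P)\gtrsim m^{1/2}\sigma(Q_0)$.

For any $f\in BV_{\rm loc}(\Omega)$, (6) gives
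$$d_P\,\sigma(P)\lesssim\int_PN_a(u-f)\,d\sigma+\int_{V_{X_P}}|\nabla f|.$$
Suppose that $\int_{Q_0}N_a(u-f)\,d\sigma\le\varepsilon\sigma(Q_0)$. Summing over $P$, we obtain
$$m^{1/2}\le C_2\,m\varepsilon+C_2\inf_{Q_0}\mathcal C(\nabla f).$$
Choose $m=\lfloor(2C_2\varepsilon)^{-2}\rfloor$. For small $\varepsilon$, this gives $\inf_{Q_0}\mathcal C(\nabla f)\gtrsim1/\varepsilon$. ∎
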